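# The zero–one law for generic nonexpansive mappings beyond Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravasini and Thimm proved that, on a closed convex subset of a separable Hilbert space, the nonexpansive self-maps with a fixed point form a meager set or contain a dense open set, in the topology of pointwise convergence. We strengthen this law and extend it to large classes of sets in uniformly smooth spaces. We extend their existence theorem to all uniformly convex spaces, and we determine which alternative holds for every convex body in $L_p$, $1<p<\infty$. We also show that the law fails for an explicit convex body in $\ell_1$. These results answer all six questions in their paper.

## 1. Introduction

Throughout, $X$ is a real separable Banach space with closed unit ball $B_X$, and $C\subseteq X$ is nonempty, closed and convex. We call $C$ a *convex body* if it has nonempty interior; it may be unbounded. We translate so that $0\in C$ and put $Y=\overline{\operatorname{span}}\,C$.

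Let $\mathcal N$ be the Polish space of nonexpansive maps $C\to C$ with the topology of pointwise convergence. "Generic" refers to Baire category in $\mathcal N$. Set
$$\mathcal F=\{f: f\text{ has a fixed point}\},\qquad \mathcal B=\{f:\text{the orbits of }f\text{ are bounded}\}.$$
One orbit of $f$ is bounded if and only if all are, so $\mathcal F\subseteq\mathcal B$.

An *escaping sequence* of $C$ is a sequence $u_n=v_n/\|v_n\|$ with $v_n\in C$ and $\|v_n\|\to\infty$. Translating $C$ changes such sequences only by norm-null terms. We call $C$ *somewhat bounded* if no escaping sequence is weakly null. In Hilbert space this is the notion introduced in [RT] (see Remark 3).

### Known results

The generic existence of fixed points goes back to de Blasi and Myjak [DM], for bounded sets and uniform convergence. The pointwise topology was studied by Bargetz, Reich and Thimm [BRT]. The best results I know for this topology are due to Ravasini and Thimm [RT]. For an infinite-dimensional Hilbert space they proved:

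* If $C$ is somewhat bounded, then $\mathcal F$ contains a dense open set. Otherwise $\mathcal F$ is meager.
* The generic map has no fixed point in $\operatorname{int}C$.
* For somewhat bounded $C$, the fixed point is generically unique if $C$ is strictly convex, and it attracts all orbits if $C$ is locally uniformly rotund.

They asked whether strict convexity and local uniform rotundity can be dropped (Questions 1 and 2). For Banach spaces, they asked whether interior fixed points are generically absent (Question 3), whether $\mathcal F$ is meager or residual (Question 4), and whether the same holds for the maps with an invariant bounded closed convex set (Question 5). By Lemma 2, the latter maps form the set $\mathcal B$. Question 6 concerns uniqueness and convergence when $\mathcal F$ is residual.

In a related direction, Japón and Laguna-Ricart [JL] recently found an unbounded closed convex set, in a renorming of $\ell_2$, for which $\mathcal F=\mathcal N$. That set has empty interior and does not decide these questions.

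### New results

Consider the following two alternatives.

**(I)** $\mathcal F$ contains a dense open set, and the generic map has a unique fixed point, to which every orbit converges in norm.

**(II)** All orbits of the generic map are unbounded. In particular, $\mathcal F$ is meager.

The first theorem is elementary and settles Questions 1, 2 and 6.

**Theorem A.** *For every $X$ and $C$, the generic $f$ satisfies $\|f^k(x)-f^k(y)\|\to0$ for all $x,y\in C$. If such an $f$ has a fixed point, then it is unique and attracts every orbit.*

Call a sequence of unit vectors $u_n\in Y$ *radial in $Y$* if $\lim_n\|x-u_n\|$ exists for every $x\in Y$ and depends only on $\|x\|$.

**Theorem B.** *Let $X$ be uniformly convex.*

1. *If no escaping sequence of $C$ is radial in $Y$, then (I) holds. In particular, (I) holds if $C$ is somewhat bounded. It holds for every $C$ if $X$ contains no subsymmetric basic sequence.*
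2. *Suppose that no sequence is radial in $X$ and that $C$ is a convex body. Then, for all maps in a dense open set, the fixed point set is nonempty and contained in $\operatorname{int}C$. This applies to $X=\mathbb R\oplus_p\ell_2$ for $1<p<\infty$, $p\ne2$.*

Infinite-dimensional uniformly convex spaces with no subsymmetric basic sequence exist by [FJ]. Part 2 answers Question 3 negatively, even for norms arbitrarily close to a Hilbert norm.

**Theorem C (zero–one law).** *Let $X$ be uniformly smooth, and assume one of the following:*

*(a) $C$ is a nonexpansive retract of $X$;*

*(b) $C$ is centrally symmetric or contains a line;*

*(c) $C$ is a convex body, and $X$ is uniformly convex and has the approximation property.*

*Then (I) or (II) holds.*

*Moreover, if $C=X$, then in any separable Banach space each of $\mathcal F$ and $\mathcal B$ is meager or residual.*

Every closed convex subset of a Hilbert space satisfies (a). Thus Theorem C contains the zero–one law of [RT], with a stronger conclusion.

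**Theorem D.** *Let $X=L_p(\mu)$ be separable, with $\mu$ σ-finite, $1<p<\infty$ and $p\neq2$. Let $C$ be a convex body. If some escaping sequence of $C$ tends to $0$ almost everywhere, then (II) holds. Otherwise (I) holds. In particular, a convex body in $\ell_p$ satisfies (I) exactly when it is somewhat bounded.*

**Theorem E.** *There are a convex body $C\subset\ell_1$ and nonempty open sets $U,V\subset\mathcal N$ such that every map in $V$ has a fixed point, while the generic map in $U$ has unbounded orbits. Hence $\mathcal F$ and $\mathcal B$ are neither meager nor residual.*

So Questions 4 and 5 have negative answers. Together with the Hilbert case, Theorems D and E show that, for $1\le p<\infty$, **the zero–one law holds for all convex bodies in $\ell_p$ if and only if $p>1$.** I do not know whether the hypotheses (a)–(c) in Theorem C can be removed.

Several tools are borrowed. Cut-off and gluing perturbations are standard in this subject (see [BRT]), and moving a fixed point in a fresh direction is an idea of [RT]. The functions $\lim_n\|x-u_n\|$ are the types of Krivine and Maurey [KM]. Radiality and the iterated norm in Lemma 4 are modelled on Kalton's property (M) [Ka].

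## 2. Preliminaries and proof of Theorem A

The space $\mathcal N$ is convex and has a base of convex open sets. Let $\mathcal S\subseteq\mathcal N$ be the convex set of strict contractions, and let $z(g)$ be the fixed point of $g\in\mathcal S$. We have
$$\|x-z(g)\|\le \frac{\|x-g(x)\|}{1-\operatorname{Lip}g}\qquad(x\in C).\tag{1}$$

**Lemma 1.** *For $M,\delta>0$, the maps*
$$\beta_M(x)=(1-\|x\|/M)^+x,\qquad \kappa_\delta(x)=(1-\delta/\|x\|)^+x,\quad\kappa_\delta(0)=0,$$
*are nonexpansive on $X$. They satisfy $\|\beta_Mx\|\le M$, $\|\beta_Mx-x\|\le\|x\|^2/M$ and $\|\kappa_\delta x-x\|\le\delta$.*

*Proof.* Write either map as $x\mapsto\lambda_xx$, and let $\|y\|\le\|x\|$.

For $\beta_M$ we may assume $\|y\|<M$. Then
$$\|\lambda_xx-\lambda_yy\|\le(\lambda_x+\|y\|/M)\|x-y\|\le\|x-y\|.$$
For $\kappa_\delta$ the case $\|y\|\le\delta$ is immediate. Otherwise $(\lambda_x-\lambda_y)\|x\|=(1-\lambda_y)(\|x\|-\|y\|)$, and we use $\lambda_xx-\lambda_yy=\lambda_y(x-y)+(\lambda_x-\lambda_y)x$. The three bounds are clear. ∎

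Since $\theta f\circ\beta_M\to f$ as $\theta\uparrow1$ and $M\to\infty$, strict contractions with bounded range are dense in $\mathcal N$.

We also use the following *gluing principle*. A map on $C$ that is nonexpansive on each of the sets $\{\|x-q\|\le\delta\}$ and $\{\|x-q\|\ge\delta\}$ is nonexpansive. To see this, split a segment where it crosses the sphere.

**Proof of Theorem A.** By induction on $k$, the map $f\mapsto f^k(x)$ is continuous. Hence
$$\{f:\ \|f^k(x)-f^k(y)\|<1/m\text{ for some }k\}$$
is open. It is dense because it contains $\mathcal S$. Intersect these sets over $m\in\mathbb N$ and over $x,y$ in a countable dense subset of $C$. For $f$ in the intersection, the nonincreasing sequence $\|f^k(x)-f^k(y)\|$ tends to $0$ for these $x,y$. Since all $f^k$ are nonexpansive, it does so for all $x,y\in C$. ∎

Let $\mathcal O$ be the open set of all $f\in\mathcal N$ that have a neighbourhood $V$ with $z(V\cap\mathcal S)$ bounded.

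**Lemma 2.**

*(a) A map lies in $\mathcal B$ if and only if it has a nonempty invariant bounded closed convex set. Moreover, $\mathcal O\subseteq\mathcal B$.*

*(b) $\mathcal B\setminus\mathcal O$ is meager.*

*(c) For each $f\in\mathcal O$ there is $R$ with the following property. If $g_n\to f$ in $\mathcal N$, $(x_n)\subset C$ is bounded and $g_n(x_n)-x_n\to0$, then $\limsup\|x_n\|\le R$.*

*Proof.* (a) Let $(x_n)$ be a bounded orbit of $f$, or a bounded sequence with $f(x_n)-x_n\to0$. Then $\{y\in C:\limsup\|y-x_n\|\le r\}$ is invariant, bounded, closed and convex, and it is nonempty for large $r$. Conversely, a nonempty bounded invariant set contains an orbit. For $f\in\mathcal O$, use $x_n=z((1-1/n)f)$.

(b) The sets $\mathcal B_M=\{f:\sup_k\|f^k(0)\|\le M\}$, $M\in\mathbb N$, are closed and cover $\mathcal B$. Since $\|z(g)\|\le M$ on $\mathcal B_M\cap\mathcal S$, we have $\operatorname{int}\mathcal B_M\subseteq\mathcal O$. So $\mathcal B\setminus\mathcal O$ is covered by the nowhere dense sets $\partial\mathcal B_M$.

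(c) Let $R$ bound $\|z\|$ near $f$. Choose $\lambda_n\in(0,1)$ with $\lambda_n\to0$ and $\|g_n(x_n)-x_n\|/\lambda_n\to0$. The strict contractions $G_n=(1-\lambda_n)g_n+\lambda_nx_n$ tend to $f$, and $z(G_n)-x_n\to0$ by (1). ∎

Every nonexpansive self-map of a nonempty bounded closed convex set has a fixed point if $X$ is uniformly convex (Browder–Göhde–Kirk, see [GK]) or uniformly smooth (Baillon, see [T]). In these spaces $\mathcal B=\mathcal F$. By Lemma 2 and Theorem A, in these spaces
$$\mathcal O\text{ dense}\ \Longrightarrow\ \text{(I)},\qquad\qquad \mathcal O=\varnothing\ \Longrightarrow\ \text{(II)}.\tag{2}$$

For every finite-dimensional subspace $E\subseteq\operatorname{span}C$ there are $c\in C$ and $\alpha>0$ with
$$c+\alpha B_E\subseteq C.\tag{3}$$
Indeed, take $c$ in the relative interior of a polytope in $C$ that contains $0$ and whose span contains $E$.

**Remark 3.** In [RT], a non-singleton $C$ in Hilbert space is called somewhat bounded if there are a finite-dimensional $E$ and $c,\alpha$ satisfying (3) such that $E^\perp\cap(C-c)$ is bounded. By [RT, Lemma 3.2], this gives $\|x\|\le M(1+\|\pi_Ex\|)$ on $C$ for some $M$, where $\pi_E$ is the orthogonal projection. So no escaping sequence is weakly null.

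If their condition fails, take increasing finite-dimensional $E_n\subseteq\operatorname{span}C$ with union dense in $Y$, and take $c_n$ as in (3). There are $v_n\in C\cap(c_n+E_n^\perp)$ with $\|v_n\|\ge n(1+\|c_n\|)$, and then $v_n/\|v_n\|$ is weakly null. Thus the two definitions agree.

## 3. Proof of Theorem B

**Lemma 4.** *A radial sequence $(u_n)$ in a separable reflexive space $Y$ is weakly null. It has a subsequence that is a subsymmetric basic sequence, that is, an unconditional basic sequence equivalent to all its subsequences.*

*Proof.* Write $\lim\|x-u_n\|=F(\|x\|)$. Since $Y^*$ is separable, the norm is Fréchet differentiable at some unit vector $e$ [A]. Hence
$$2F(s)-2s\le\sup_{\|y\|\le1}\big(\|se+y\|+\|se-y\|-2s\big)\longrightarrow0\qquad(s\to\infty).$$
If a subsequence converged weakly to $u\ne0$, then testing at $x=-su/\|u\|$ would give $F(s)\ge s+\|u\|$ for all $s$. So $(u_n)$ is weakly null.

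Put $N(s,t)=|t|F(s/|t|)$ for $t\neq0$, and $N(s,0)=s$. Then $\|x+tu_n\|\to N(\|x\|,t)$. This limit is a seminorm on $Y\oplus\mathbb R$, invariant under changing the sign of either variable. So $N$ is nondecreasing in $s$, and $N(s,t)\ge\max(s,|t|)$.

The convergence is uniform on compact sets. We can therefore pass to a subsequence such that the ratio $\|x+tu_k\|/N(\|x\|,t)$ lies between $\exp(-2^{-k})$ and $\exp(2^{-k})$ whenever $x\in\operatorname{span}\{u_i:i<k\}$ and $(x,t)\neq0$.

By induction, $\|\sum_{i\le k}t_iu_i\|$ is within a factor $\exp(1)$ of $N_k$, where $N_0=0$ and $N_i=N(N_{i-1},t_i)$. The number $N_k$ does not change when we change signs of coefficients or insert zero coefficients. This proves subsymmetry. ∎

The next lemma plants test configurations at widely separated scales near a fixed point. They restrict the directions in which that point can be moved.

**Lemma 5.** *Let $X$ be uniformly convex, let $U\subseteq\mathcal N$ be nonempty and open, and let $\eta>0$. Let $a_j,b_j\in\operatorname{span}C$ satisfy $\|b_j\|<\|a_j\|$ for $1\le j\le m$. Then there is $q\in C$, with $q\in\operatorname{int}C$ if $C$ is a body, such that the following holds.*

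*For each $r>0$ there is a nonempty open $W\subseteq U$ such that, whenever $v$ is a fixed point of a map in $W$ and $\|v-q\|\ge r$, the vector $u=(v-q)/\|v-q\|$ satisfies*
$$\|b_j-u\|\le\|a_j-u\|+\eta\qquad(1\le j\le m).$$

*Proof.* Let $E$ be the span of all the $a_j$ and $b_j$. Choose $c,\alpha$ as in (3), with $c\in\operatorname{int}C$ if $C$ is a body. Take $f_0\in U$ and $\varepsilon\in(0,1)$ with $f_1=(1-\varepsilon)f_0+\varepsilon c\in U$, and let $q=z(f_1)$. Since $q=(1-\varepsilon)f_0(q)+\varepsilon c$, we have $q+\varepsilon\alpha B_E\subseteq C$, and $q$ is interior if $c$ is. Translate so that $q=0$.

Choose $\delta\in(0,\varepsilon\alpha)$ such that $U$ contains every member of $\mathcal N$ within uniform distance $2\delta$ of $f_1$. Given $r$, choose $t_1,\dots,t_m\in(0,r)$ successively, with $t_1$ small and each $t_{j+1}/t_j$ small, so that
$$\delta>t_1\|a_1\|>\dots>t_m\|a_m\|.$$
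Let $\gamma:[0,\delta]\to E$ be the piecewise affine path with
$$\gamma(0)=\gamma(\delta)=0,\qquad\gamma(t_j\|a_j\|)=t_jb_j.$$
Because $\|b_j\|<\|a_j\|$, the $t_j$ can be chosen so that $\gamma$ is 1-Lipschitz. Define
$$f(x)=\begin{cases}\gamma(\|x\|),&\|x\|\le\delta,\\ f_1(\kappa_\delta x),&\|x\|\ge\delta.\end{cases}$$
Both formulas give $0$ when $\|x\|=\delta$, and both take values in $C$. By gluing, $f\in\mathcal N$. Also $f$ is within $2\delta$ of $f_1$, so $f\in U$. We have $f(0)=0$, $t_ja_j\in C$ and $f(t_ja_j)=t_jb_j$.

Suppose no neighbourhood $W$ of $f$ works. Then there are an index $j$, maps $g_n\to f$ and points $v_n=g_n(v_n)$ with $\|v_n\|\ge r$, such that every $u_n=v_n/\|v_n\|$ violates the $j$-th inequality.

Put $t=t_j$. Then $tu_n\in[0,v_n]\subseteq C$, and $y_n=g_n(tu_n)$ satisfies
$$\|y_n\|\le t+o(1),\qquad\|v_n-y_n\|\le\|v_n\|-t.$$
If $\varphi_n$ is a norming functional of $u_n$, the second inequality gives $\varphi_n(y_n)\ge t$. Hence $\|y_n+tu_n\|\ge2t$, and uniform convexity gives $y_n-tu_n\to0$. Therefore
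$$t\|b_j-u_n\|=\|g_n(ta_j)-g_n(tu_n)\|+o(1)\le t\|a_j-u_n\|+o(1),$$
a contradiction. ∎

**Proof of Theorem B.** We may assume $Y\neq\{0\}$. Fix pairs $(a_j,b_j)$ in $\operatorname{span}C$, with $\|b_j\|<\|a_j\|$, that are dense in $\{(a,b)\in Y^2:\|b\|\le\|a\|\}$. Suppose that unit vectors $u_m\in Y$ satisfy
$$\|b_j-u_m\|\le\|a_j-u_m\|+3/m\qquad(j\le m).\tag{4}$$
By separability, along a subsequence $\tau(x)=\lim\|x-u_m\|$ exists for all $x\in Y$. The function $\tau$ is 1-Lipschitz, so (4) gives $\tau(b)\le\tau(a)$ whenever $\|b\|\le\|a\|$. Thus this subsequence is radial in $Y$.

*Part 1.* Suppose a nonempty open set $U$ misses $\mathcal O$. Apply Lemma 5 to the first $m$ pairs, with $\eta=1/m$ and $r=1$. Since $W\cap\mathcal O=\varnothing$, maps in $W$ have fixed points of arbitrarily large norm. Choose one, $v_m$, so large that $\|v_m\|\ge m$, $\|v_m-q\|\ge1$, and $u_m=v_m/\|v_m\|$ is within $1/m$ of $(v_m-q)/\|v_m-q\|$. Then (4) holds, so $C$ has a radial escaping sequence.

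If there is no such sequence, then $\mathcal O$ is dense, and (I) follows from (2). Lemma 4 gives the two special cases.

*Part 2.* Here $Y=X$. Let $U$ be nonempty and open. Apply Lemma 5 to the first $m$ pairs with $\eta=1/m$, obtaining $q_m\in\operatorname{int}C$. Choose $r_m$ with $q_m+r_mB_X\subset\operatorname{int}C$, and let $W_m\subseteq U$ be the corresponding open set.

If for every $m$ some map in $W_m$ had a fixed point outside this ball, we would obtain (4), and hence a radial sequence. So for some $m$, all fixed points of all maps in $W_m$ lie in $q_m+r_mB_X$. In particular $W_m\subseteq\mathcal O\subseteq\mathcal F$. Since $U$ was arbitrary, this proves the assertion.

Finally, a radial sequence in the uniformly convex space $\mathbb R\oplus_p\ell_2$ would be weakly null. Its distances to the unit vectors $(1,0)$ and $(0,e_1)$ would then tend to $2^{1/p}$ and $2^{1/2}$ respectively. This is impossible for $p\ne2$. ∎

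## 4. Proof of Theorem C

The idea is to place a copy of one map from $\mathcal O$ far from the origin, where a given basic open set imposes no constraint. Uniform smoothness ensures that the distant copy still controls fixed points.

**Proposition 6.** *Let $X$ be uniformly smooth. Suppose there are $w_n\in C$, $\varepsilon_n\in(0,1]$ and $\Phi_n\in\mathcal N$ such that, with $J_nx=(1-\varepsilon_n)x+\varepsilon_nw_n$,*
$$\varepsilon_n\to0,\qquad\varepsilon_n\|w_n\|\to\infty,\qquad\Phi_n(J_nx)\to x\quad(x\in C).\tag{5}$$
*Then $\mathcal O$ is empty or dense.*

*Proof.* Suppose that $\mathcal O\ne\varnothing$ and that a nonempty open set $U$ misses $\mathcal O$. Choose $h\in\mathcal O$ and $f_0\in U$, both $\theta$-Lipschitz with $\theta<1$, and both with range in $KB_X$ for some $K>0$. There are a finite set $A\subset C$ and $\eta,R>0$ such that
$$G\in\mathcal S,\quad\max_{a\in A}\|G(a)-h(a)\|<2\eta\quad\Longrightarrow\quad\|z(G)\|\le R.\tag{6}$$

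*Step 1: a distant copy of $h$.* Choose a finite set $A_0\subset C$ such that every member of $\mathcal N$ agreeing with $f_0$ on $A_0$ lies in $U$. Let $\lambda:X\to[0,1]$ be $\frac{1-\theta}{2K}$-Lipschitz, equal to $0$ on $A_0$ and equal to $1$ outside a bounded set. The maps
$$f_n(x)=(1-\lambda(x))f_0(x)+\lambda(x)h(\Phi_nx)$$
have Lipschitz constant at most $\theta+2K\operatorname{Lip}\lambda\le1$, and so lie in $U$. By (5), $f_n(J_na)\to h(a)$ for $a\in A$.

Fix $n$ with $\varepsilon_nR<\eta$ and $\max_A\|f_n\circ J_n-h\|<\eta$. Write $\varepsilon,w,J$ for $\varepsilon_n,w_n,J_n$. For small $\delta>0$, the strict contraction $f=(1-\delta)f_n+\delta w/2$ satisfies
$$f\in U,\qquad\max_A\|f\circ J-h\|<\eta.$$
Its fixed point $q$ satisfies $q\pm\delta w/2\in C$, because $0,w\in C$.

*Step 2: almost monotone functionals.* Since $f\notin\mathcal O$, there are $g_k\to f$ with fixed points $v_k$ such that $\|v_k\|\to\infty$. Let $\varphi_k$ be the norming functional of $v_k$. By uniform smoothness,
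$$0\le\|v_k-x\|-\|v_k\|+\varphi_k(x)\le\|v_k-x\|+\|v_k+x\|-2\|v_k\|\longrightarrow0$$
uniformly on bounded sets. The maps $g_k$ are uniformly bounded on bounded sets, and $\|v_k-g_k(x)\|\le\|v_k-x\|$. Hence
$$\varphi_k(g_k(x))\ge\varphi_k(x)-o(1)\quad\text{uniformly on bounded subsets of }C.\tag{7}$$

Pass to a subsequence with $\varphi_k\to\varphi$ weak\*. Then $\varphi(f(x))\ge\varphi(x)$ on $C$. Iterating $f$ gives $\varphi(q)\ge\varphi(x)$ for all $x\in C$. Since $q\pm\delta w/2\in C$, we get $\varphi(w)=0$.

*Step 3: the contradiction.* For large $k$, put $\mu_k=\eta/\|v_k\|$ and
$$G_k=(1-\mu_k)\,g_k\circ J+\mu_kv_k\in\mathcal S.$$
These maps eventually satisfy the hypothesis of (6), so $y_k=z(G_k)$ has norm at most $R$. By (7) and $\varphi_k(w)\to0$,
$$\varphi_k(y_k)=\varphi_k(g_k(Jy_k))+\eta+o(1)\ge(1-\varepsilon)\varphi_k(y_k)+\eta-o(1).$$
Thus $\eta\le\varepsilon R$, contrary to the choice of $n$. ∎

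The next lemma uses a standard convex combination argument; compare [CJ].

**Lemma 7.** *Let $X$ be reflexive with the approximation property, let $0\in\operatorname{int}C$, and let $M_n>0$. There are finite-rank operators $T_n$ with $\|T_n\|\le1$, $T_nx\to x$ for all $x$, and $T_n(C\cap M_nB_X)\subseteq C$.*

*Proof.* By Grothendieck's theorem [LT, §1.e], $X$ has the metric approximation property. So there are finite-rank operators $S_i$ of norm at most $1$ that converge strongly to the identity. Choose $\alpha>0$ with $\alpha B_X\subseteq C$.

Fix $n$, and give $K=C\cap M_nB_X$ the weak topology, in which it is compact. The functions $d_i(x)=\operatorname{dist}(S_ix,C)$ are continuous on $K$, uniformly bounded, and tend to $0$ pointwise. They are therefore weakly null in the space of continuous functions on $K$. By Mazur's theorem, some convex combination of the $d_i$ with $i\ge n$ is everywhere less than $\alpha/n$.

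Let $T$ be the same combination of the $S_i$. Since $\operatorname{dist}(\cdot,C)$ is convex,
$$T(K)\subseteq C+\tfrac{\alpha}{n}B_X\subseteq\big(1+\tfrac1n\big)C.$$
Take $T_n=\frac n{n+1}T$. ∎

**Proof of Theorem C.** If $C$ is bounded, then $\mathcal O=\mathcal N$. Otherwise, by (2) and Proposition 6, it suffices to verify (5). In each case we choose $w_n\in C$ with $\|w_n\|\ge n^2$ and put $\varepsilon_n=n/\|w_n\|$.

(a) Let $\rho:X\to C$ be a nonexpansive retraction, and take $\Phi_n(x)=\rho(x-\varepsilon_nw_n)$.

(b) After a translation, $C\cap(-C)$ is unbounded. Choose $w_n$ in this set, and take $\Phi_n(x)=(x-\varepsilon_nw_n)/(1+\varepsilon_n)$.

(c) Translate so that $0\in\operatorname{int}C$. If $C$ is somewhat bounded, Theorem B gives (I). Otherwise take $T_n$ from Lemma 7 with $M_n=n^3$. Since $C$ has a weakly null escaping sequence, we can also arrange $\|T_nw_n\|\le\|w_n\|/n^2$. Put $\Phi_n=T_n\circ\beta_{n^3}\in\mathcal N$. Then
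$$\|\Phi_n(J_nx)-(1-\varepsilon_n)T_nx\|\le\frac{(\|x\|+n)^2}{n^3}+\frac1n\longrightarrow0,$$
which gives (5).

Finally, let $C=X$ with $X$ arbitrary. The group of maps $x\mapsto\lambda x+a$, with $\lambda>0$ and $a\in X$, acts on $\mathcal N$ by conjugation. It acts by homeomorphisms and preserves $\mathcal F$ and $\mathcal B$. Both sets have the Baire property: $\mathcal B$ is $F_\sigma$, and $\mathcal F$ is the projection of a closed subset of $\mathcal N\times X$. An invariant set with the Baire property is meager or residual when the action is topologically transitive [Ke, Theorem 8.46]. We verify transitivity.

Let $U,V$ be nonempty open sets. By Lemma 1, there is a bounded $h\in V$ that equals a constant $c$ outside a ball. There is also $f\in U$ that equals $q$ on a ball $q+\delta B_X$: take $f(x)=f_1(q+\kappa_\delta(x-q))$ with $f_1\in U\cap\mathcal S$, $q=z(f_1)$ and $\delta$ small.

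Let $S(x)=q+\lambda(x-c)$. Define $f'$ to be $ShS^{-1}$ on $q+\delta B_X$ and $f$ elsewhere. For small $\lambda$, gluing shows that $f'\in\mathcal N$. As $\lambda\to0$, we have $f'\to f$ uniformly, while $S^{-1}f'S=h$ on $c+(\delta/\lambda)B_X$. So for small $\lambda$, $f'\in U$ and $S^{-1}f'S\in V$. ∎

## 5. Proof of Theorem D

The hypothesis is invariant under translation, after passing to subsequences, so assume $0\in\operatorname{int}C$. Fix a strictly positive $w\in L_p(\mu)$.

**Case 1: no escaping sequence tends to $0$ a.e.** By Theorem B, it suffices to show that every radial sequence $(u_n)$ in $X$ has a subsequence tending to $0$ a.e. By Lemma 4, we may assume that $X$ is infinite-dimensional.

Write $\lim\|x-u_n\|^p-1=D(\|x\|^p)$. The quantity $\int(|x-u_n|^p-|u_n|^p)\,d\mu$ is additive over disjointly supported functions $x$. So the continuous function $D$ is additive, and hence linear. Since $D(s)/s\to1$ as $s\to\infty$, we get $D(s)=s$. With $\Psi(t)=|1+t|^p+|1-t|^p-2-2|t|^p$, it follows that
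$$\int w^p\,\Psi(u_n/w)\,d\mu=\|w+u_n\|^p+\|w-u_n\|^p-2\|w\|^p-2\longrightarrow0.$$

By convexity or concavity of $s\mapsto s^{p/2}$, the function $\Psi$ has constant sign and
$$|\Psi(t)|\ge2\left|(1+t^2)^{p/2}-1-|t|^p\right|.$$
For $p\neq2$, the right side vanishes at $0$ and is strictly increasing in $|t|$. A subsequence of the integrands tends to $0$ a.e., and along it $u_n\to0$ a.e.

**Case 2: an escaping sequence $u_k=v_k/\|v_k\|$ tends to $0$ a.e.** By (2), it suffices to show $\mathcal O=\varnothing$. Otherwise $\mathcal O$ contains a strict contraction $f$ with bounded range. Let $q=z(f)$, let $R$ be as in Lemma 2(c), and put $L=R+\|q\|+1$.

Let $Q_k$ be multiplication by the indicator of $\{|u_k|>w\}$, and let $P_k=I-Q_k$. By dominated convergence, $\|P_ku_k\|\to0$, and both $Q_k$ and $Q_k^*$ tend to $0$ strongly. Hence $\|TQ_k\|+\|Q_kT\|\to0$ for every finite-rank operator $T$.

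Take $T_n$ from Lemma 7 with $M_n=n$, and consider only those $n$ with $f(C)\subseteq nB_X$. Passing to a subsequence of $(v_k)$ and relabelling, we may assume
$$\|T_nQ_n\|+\|Q_nT_n\|+\|P_nu_n\|\le\tfrac1n,\qquad\|v_n\|\ge nL.\tag{8}$$
Let $\varphi_n$ be the norming functional of $u_n$, and let $\chi:\mathbb R\to[0,L]$ be the nearest point map. On $C\cap nB_X$ define
$$H_n(x)=T_nf(T_nx)+\chi(\varphi_n(Q_nx))\,u_n\ \in\ C+\tfrac1nC=\big(1+\tfrac1n\big)C.$$

Let $d=x-y$, and write $H_n(x)-H_n(y)=\xi+tu_n$ according to the two summands. Then
$$\|\xi\|\le\|P_nd\|+\|T_nQ_n\|\|d\|,\qquad|t|\le\|Q_nd\|,\qquad\|Q_n\xi\|\le\|Q_nT_n\|\|d\|.$$
Since $P_n\xi$ and $Q_nu_n$ are disjointly supported, (8) gives
$$\|\xi+tu_n\|\le(\|\xi\|^p+|t|^p)^{1/p}+\|Q_n\xi\|+|t|\|P_nu_n\|\le\big(1+\tfrac1n\big)\|d\|.$$
So $g_n=\frac n{n+1}H_n\circ\beta_n$ belongs to $\mathcal N$, and $g_n\to f$.

The points $x_n=\frac n{n+1}(q+Lu_n)$ lie in $C$, and $\beta_nx_n=q+Lu_n+o(1)$. By (8), $T_nu_n\to0$ and $\varphi_n(Q_nu_n)\to1$. Therefore
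$$g_n(x_n)=q+Lu_n+o(1)=x_n+o(1).$$
But $\liminf\|x_n\|\ge L-\|q\|>R$, which contradicts Lemma 2(c).

For the last assertion of the theorem, a bounded sequence in $\ell_p$ is weakly null exactly when it tends to $0$ coordinatewise. ∎

## 6. Proof of Theorem E

Identify $\ell_1$ isometrically with $X=\mathbb R\oplus_1\ell_1^2\oplus_1\ell_1$, and write its points as $(a,b,y)$. Put $s(y)=\sum_iy_i$, and let $y^\pm$ be the positive and negative parts of $y$. Define the closed convex set
$$C=\Big\{(a,b,y):\ \|y^-\|\le1,\quad-6-2(b_1+b_2)\le a\le\min\{8,\ 6+2s(y)\}\Big\}.$$
The inequalities on $a$ hold automatically on $3B_X$. Hence
$$K:=C\cap3B_X=\{(a,b,y)\in3B_X:\|y^-\|\le1\}.$$
So $C\supseteq B_X$, and $K$ is sequentially compact for coordinatewise convergence.

If a bounded sequence $x_n$ in $\ell_1$ tends to $x$ coordinatewise, then $\|x_n-x'\|-\|x_n-x\|\to\|x-x'\|$ for every $x'$. This yields the following standard fact (compare [Kar]).

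(†) *If $g_n\to g$ in $\mathcal N$, $x_n=g_n(x_n)\in K$, and $x_n\to x$ coordinatewise, then $g(x)=x$.*

Indeed, $x\in K$ and $\|x_n-g(x)\|\le\|x_n-x\|+o(1)$.

### An open set of maps with fixed points

Define
$$h(a,b,y)=\big(-a^+,\ (y_1,\ s(y)-y_1),\ 0\big).$$
This map is nonexpansive. On $C$ we have $s(y)\ge-1$, and so $a^+\le6+2s(y)$. Thus $h(C)\subseteq C$. Since $h^2=0$, the only fixed point of $h$ is $0$.

**Claim.** *There is a convex open neighbourhood $V$ of $h$ in which no map has a fixed point of norm $3$.*

Suppose instead that $g_n\to h$ and $v_n=g_n(v_n)$ with $\|v_n\|=3$. By (†), after passing to a subsequence, $v_n\to0$ coordinatewise. So $v_n=(0,0,y^{(n)})+o(1)$, where $y^{(n)}$ is the last component of $v_n$ and $\|y^{(n)}\|\to3$.

For large $n$, the positive part of $y^{(n)}$ has norm at least $1$. Let $w_n$ be that positive part divided by its norm. Then $0\le w_n\le(y^{(n)})^+$, $s(w_n)=1$ and $\|y^{(n)}-w_n\|\to2$.

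The points $x_n=(8,0,w_n)$ and $c_i=(8,0,e_i)$, for $i=1,2$, belong to $C$. They satisfy
$$\|x_n-v_n\|\to10,\qquad\|x_n-c_i\|\le2,\qquad h(c_i)=(-8,e_i,0).$$
Write $g_n(x_n)=(\alpha_n,\xi_n,\zeta_n)$. Comparing with $g_n(c_i)\to h(c_i)$ gives
$$|\alpha_n+8|+\|\xi_n-e_i\|+\|\zeta_n\|\le2+o(1)\qquad(i=1,2).$$
Since $\|\xi_n-e_1\|+\|\xi_n-e_2\|\ge2$, averaging gives
$$|\alpha_n+8|+\|\zeta_n\|\le1+o(1).\tag{9}$$

Comparing with the fixed point $v_n$ and using (9), we get
$$10+o(1)\ge\|g_n(x_n)-v_n\|\ge|\alpha_n|+\|\xi_n\|+3-\|\zeta_n\|-o(1)\ge10+\|\xi_n\|-o(1).$$
Thus $\xi_n\to0$. Since $g_n(x_n)\in C$, this forces $\alpha_n\ge-6-o(1)$, which contradicts (9). The claim is proved.

The convex set $V\cap\mathcal S$ contains $\theta h$ for $\theta<1$ close to $1$, and $z(\theta h)=0$. By (1), $z$ is continuous along segments in $\mathcal S$. The claim therefore gives $z(V\cap\mathcal S)\subseteq K$.

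Now let $g\in V$. The points $z((1-1/n)g)$ eventually lie in $K$, and by (†) any coordinatewise cluster point of them is fixed by $g$. Hence $V\subseteq\mathcal F$.

### An open set on which orbits are generically unbounded

Let $c=(0,0,5e_1)\in C$ and $U=\{f\in\mathcal N:\|f(0)-c\|<1\}$. This open set contains the constant map $c$. We show that $U\cap\mathcal O=\varnothing$. Lemma 2(b) then shows that $U\cap\mathcal B$ is meager.

For $n\ge2$ and $x=(a,b,y)\in C$, put
$$m=\min\{y_n^+,(2-y_1)^+\},\qquad\sigma_n(x)=y_n^+-m,\qquad\pi_n(x)=(a,\ b,\ y+me_1-y_n^+e_n).$$
Thus $\pi_n$ removes the positive mass from coordinate $n$ and uses it to raise coordinate $1$ towards $2$. The unused mass is $\sigma_n(x)$.

The map $\pi_n$ sends $C$ into $C$. Indeed, it does not increase $\|y^-\|$. If $\sigma_n(x)=0$, it preserves $s(y)$. If $\sigma_n(x)>0$, the new $y_1$ is at least $2$, so the new value of $s$ is at least $1$, and $a\le8\le6+2s$.

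Next, for $x,x'\in C$,
$$\|\pi_n(x)-\pi_n(x')\|+|\sigma_n(x)-\sigma_n(x')|\le\|x-x'\|.\tag{10}$$
To see this, consider the map that sends $(t,r)=(y_1,y_n^+)\in\mathbb R\times[0,\infty)$ to $(t+m,r-m)$. It equals
$$(t,r)\ \text{ if }t\ge2,\qquad(t+r,0)\ \text{ if }t+r\le2,\qquad(2,\,t+r-2)\ \text{ if }t\le2\le t+r.$$
It is continuous and $\ell_1^2$-nonexpansive on each of these three convex pieces, hence nonexpansive. Since $|y_n-y_n'|=|y_n^+-(y_n')^+|+|y_n^--(y_n')^-|$, inequality (10) follows.

Suppose $U\cap\mathcal O\neq\varnothing$. Choose a strict contraction $f$ in this open set, with fixed point $q=(a,b,y)$. Then
$$\|q-c\|<\|f(q)-f(0)\|+1\le\|q\|+1.$$
This says $|y_1-5|<|y_1|+1$, so $y_1>2$.

Put $d_n=(0,0,e_n)$ and
$$g_n(x)=f(\pi_n(x))+\sigma_n(x)\,d_n.$$
Since $C+[0,\infty)d_n\subseteq C$, inequality (10) shows that $g_n\in\mathcal N$. Also $g_n\to f$, because $\pi_n(x)\to x$ and $\sigma_n(x)\to0$ for each $x$.

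Fix $L\ge1$ and let $x_n=q+Ld_n\in C$. Since $y_1>2$ and $y_n\ge-1$, we have $\sigma_n(x_n)=y_n+L$ and $\pi_n(x_n)=q-y_nd_n$. Therefore
$$\|g_n(x_n)-x_n\|\le2|y_n|\to0,\qquad\|x_n\|\to\|q\|+L.$$
As $L$ is arbitrary, this contradicts Lemma 2(c). Hence $U\cap\mathcal O=\varnothing$.

We have shown that $V\subseteq\mathcal F\subseteq\mathcal B$ and that $U\cap\mathcal B$ is meager. By the Baire category theorem, neither $\mathcal F$ nor $\mathcal B$ is meager or residual. ∎
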